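\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ord}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition1}[theorem]{Definition}
\newenvironment{definition}{\begin{definition1}\rm}{\hfill $\triangle$\end{definition1}}
\newtheorem{remark1}[theorem]{Remark}
\newenvironment{remark}{\begin{remark1}\rm}{\hfill $\triangle$\end{remark1}}
\newtheorem{example1}[theorem]{Example}
\newenvironment{example}{\begin{example1}\rm}{\hfill $\triangle$\end{example1}}
\newenvironment{proof}{\addvspace\baselineskip\noindent{\it Proof:}\quad}{\hspace*{\fill}$\Box$\par\addvspace\baselineskip}

\title{Coupled cell networks: \\ Lie algebras and normal forms from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

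\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Rink and Sanders that the vector fields of a semigroup coupled cell network form a Lie algebra and have local normal forms with the same network structure. The proof rests on one identity, which expresses associativity. It yields a closed formula for the response function after a change of coordinates, so that neither Lie series nor equivariance is needed. The response function may be any smooth function, it may depend on parameters, and the semigroup need not have a unit. The normalizing transformation is polynomial. The same argument applies to colored networks.
\end{abstract}

\section{Introduction}
Many dynamical systems are assembled from similar units, or cells, that influence one another along the arrows of a graph, cf. \cite{field}, \cite{groupoid}. If all cells respond in the same way and can tell their inputs apart, the equations of motion read
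\begin{align}\label{intro}
\dot x_i=f(x_{\sigma_1(i)},\ldots,x_{\sigma_n(i)})\ \mbox{for}\ 1\leq i\leq N\, .
\end{align}
Here each $x_i$ lies in a vector space $V$, the distinct maps $\sigma_1,\ldots,\sigma_n$ from $\{1,\ldots,N\}$ to itself specify the arrows, and $f:V^n\to V$ is the response function.

To study a bifurcation of (\ref{intro}) one would like to bring it into normal form. The obstacle is that few changes of coordinates respect a network structure, see for instance \cite{coordinate} and the recent computations in \cite{zerohopf}. Rink and Sanders \cite{CCN} found a hypothesis that removes this obstacle:
\begin{center}
{\it Suppose that $\Sigma=\{\sigma_1,\ldots,\sigma_n\}$ is closed under composition. Then the vector fields (\ref{intro}) make up a Lie algebra, and those with $f(0)=0$ can be normalized near $0$, to any finite order, without leaving the class (\ref{intro}).}
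\end{center}
The precise statements are Theorem 5.1, Lemma 5.2 and Theorems 6.1 and 6.2 of \cite{CCN}. They include a Lie bracket on the response functions themselves and a version with parameters. We prove all of them below.

We know of two earlier approaches. The one in \cite{CCN} constructs a representation of $\Sigma$, computes the bracket, verifies the Jacobi identity by expanding second derivatives, and normalizes with time-one flows and their Lie series. This last step is presented as a sketch, and it leaves something to prove, because for a smooth $f$ the Lie series need not converge. The second approach uses symmetry. If $\Sigma$ has a unit, the vector fields of an auxiliary ``fundamental network'' are exactly the $\Sigma$-equivariant ones \cite[Theorem 3.11]{hidden}, and normal forms preserve equivariance, even under a quiver \cite[Section 9]{quiver}. This route requires the characterization by symmetry, the equivariance of brackets and flows, and a passage back to the given network. Without a unit it requires a further argument, since adding the identity to $\Sigma$ can enlarge the class (\ref{intro}).

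Our proof is a direct substitution. The list $X$ of inputs of any one cell obeys a closed equation $\dot X=\Gamma_f(X)$, which is the same for all cells. Replace the state $x_i$ of every cell by $x_i+g(X)$. The velocity of the cell becomes $f(X)+Dg(X)\cdot\Gamma_f(X)$ and its list of inputs becomes $X+\Gamma_g(X)$. Hence the new system is again a network, with response function
\begin{align}\label{formulaintro}
\overline f=(f+Dg\cdot\Gamma_f)\circ(\id+\Gamma_g)^{-1}\, .
\end{align}
This formula is exact, and the normal form theorem follows from its lowest order terms. The Jacobi identity needs no computation either. The bracket of response functions depends only on $\Sigma$, so we may test it on a network whose vector field determines $f$.

The equation $\dot X=\Gamma_f(X)$ is due to Rink and Sanders, who obtain it as a byproduct of their theory \cite[Theorem 10.1]{CCN}. It is also an instance of the theorem of DeVille and Lerman on graph fibrations \cite{deville}. We reprove it and make it the starting point, and our derivation of the bracket from it is that of \cite{CCN} in shorter notation. The simplification lies in the treatment of the Jacobi identity and of normal forms. We have not seen (\ref{formulaintro}) in the literature on networks, but it is an analogue of the rule for Miura-type substitutions in lattice equations \cite{miura}, where $\Sigma$ is the group of shifts. Normalization by polynomial substitutions goes back to Poincar\'e, see \cite[Chapter 5]{arnold}, and assigning weights to parameters is a standard device.

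In Section \ref{networksection} we define semigroup networks and prove the basic identity. Sections \ref{bracketsection}, \ref{changesection} and \ref{normalsection} deduce from it the Lie algebra property, formula (\ref{formulaintro}) and the normal form theorem. Section \ref{colorsection} treats networks with several types of cells.

\section{Semigroup networks}\label{networksection}
Let $\Sigma$ be a finite semigroup, with or without a unit, and $V$ a finite dimensional real vector space. We index inputs by the elements of $\Sigma$, so that $V^n$ is written $V^\Sigma$. It will be useful to let the set of cells vary.

\begin{definition}
A {\it $\Sigma$-network} is a finite set $I$ of cells with a map $\Sigma\times I\to I$, $(s,i)\mapsto si$, such that $t(si)=(ts)i$. For $x\in V^I$ and a smooth $f:V^\Sigma\to V$ we put
$$\pi_ix:=(x_{si})_{s\in\Sigma}\in V^\Sigma\ \ \mbox{and}\ \ \gamma_f(x)_i:=f(\pi_ix)\, .$$
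We call $\gamma_f:V^I\to V^I$ the {\it network vector field} with response function $f$.
\end{definition}
With $I=\{1,\ldots,N\}$ and $\sigma i=\sigma(i)$, the equation $\dot x=\gamma_f(x)$ is (\ref{intro}). Another $\Sigma$-network is $I=\Sigma$, with left multiplication. This is the {\it fundamental network} of \cite{CCN}, and for it we write $A_s$ and $\Gamma_f$ in place of $\pi_s$ and $\gamma_f$. Thus
$$A_sX=(X_{ts})_{t\in\Sigma}\ \ \mbox{and}\ \ \Gamma_f(X)_s=f(A_sX)\ \ \mbox{for}\ X\in V^\Sigma\, .$$
The maps $\pi_i$ and $A_s$ are linear, and $\gamma_f$ and $\Gamma_f$ depend linearly on $f$.

\begin{lemma}\label{key}
In every $\Sigma$-network, $\pi_i\circ\gamma_g=\Gamma_g\circ\pi_i$ for all cells $i$ and all $g$. Consequently,
\begin{align}
D\gamma_f\cdot\gamma_g&=\gamma_{Df\cdot\Gamma_g}\, ,\label{rule1}\\
\gamma_f\circ(\id+\gamma_g)&=\gamma_{f\circ(\id+\Gamma_g)}\, .\label{rule2}
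\end{align}
\end{lemma}
\begin{proof}
The $s$-components of $\pi_i\gamma_g(x)$ and $\Gamma_g(\pi_ix)$ are $g\big((x_{t(si)})_{t\in\Sigma}\big)$ and $g\big((x_{(ts)i})_{t\in\Sigma}\big)$, and these are equal. At a point $x$, the left hand sides of (\ref{rule1}) and (\ref{rule2}) have $i$-components
$$Df(\pi_ix)\cdot\pi_i\gamma_g(x)\ \ \mbox{and}\ \ f(\pi_ix+\pi_i\gamma_g(x))\, .$$
Replacing $\pi_i\gamma_g(x)$ by $\Gamma_g(\pi_ix)$ gives the $i$-components of the right hand sides.
\end{proof}

\begin{example}\label{running}
Let $a$ send the cells $1,2,3$ to $1,1,2$ and let $b$ send all of them to $1$. Every product of these maps equals $b$, so $\Sigma=\{a,b\}$ is a semigroup without a unit. We have
\begin{align*}
\gamma_f(x_1,x_2,x_3)&=(f(x_1,x_1),f(x_1,x_1),f(x_2,x_1))\, ,\\
\Gamma_f(X_a,X_b)&=(f(X_b,X_b),f(X_b,X_b))\, .
\end{align*}
Note that $\Gamma_f$ does not determine $f$.
\end{example}

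\section{The Lie algebra}\label{bracketsection}
As in \cite{CCN}, the Lie bracket of vector fields is $[F,G]=DF\cdot G-DG\cdot F$, and for response functions we set
$$[f,g]_\Sigma:=Df\cdot\Gamma_g-Dg\cdot\Gamma_f=\sum_{s\in\Sigma}\big(D_sf\cdot(g\circ A_s)-D_sg\cdot(f\circ A_s)\big)\, .$$

\begin{theorem}\label{bracket}
In every $\Sigma$-network, $[\gamma_f,\gamma_g]=\gamma_{[f,g]_\Sigma}$. Moreover, $[\cdot,\cdot]_\Sigma$ is a Lie bracket on $C^\infty(V^\Sigma,V)$. So the network vector fields form a Lie algebra and $f\mapsto\gamma_f$ is a homomorphism of Lie algebras.
\end{theorem}
\begin{proof}
The first claim is immediate from (\ref{rule1}). Apply it to the fundamental network with one extra cell $e$, for which $se:=s$. This is a $\Sigma$-network, as $t(se)=ts=(ts)e$. Here $\gamma_f(x)_e=f\big((x_s)_{s\in\Sigma}\big)$, so the linear map $f\mapsto\gamma_f$ is injective. Therefore $[\cdot,\cdot]_\Sigma$ inherits bilinearity, antisymmetry and the Jacobi identity from the bracket of vector fields.
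\end{proof}

\section{Changes of coordinates}\label{changesection}
From now on we fix a $\Sigma$-network $I$, and all functions may depend smoothly on a parameter $\lambda\in\R^p$, where $p=0$ is allowed. Derivatives $D$, compositions and inverses are taken at fixed $\lambda$, and ``the origin'' is the point where both the state and $\lambda$ vanish.

We call a smooth $\Phi$ {\it near-identity} if $\Phi(0;0)=0$ and $D\Phi(0;0)=\id$. The inverse function theorem, applied to $(x;\lambda)\mapsto(\Phi(x;\lambda);\lambda)$, then gives a smooth inverse near the origin, which is analytic if $\Phi$ is. In particular, for all small $\lambda$ the map $\Phi(\cdot;\lambda)$ is a diffeomorphism between open neighborhoods of $0$. We say that $\Phi$ {\it conjugates} $F$ to $\overline F$ if $D\Phi\cdot F=\overline F\circ\Phi$ near the origin.

\begin{proposition}\label{change}
Let $f$ and $g$ be smooth, with $g(0;0)=0$ and $Dg(0;0)=0$. Then there is a smooth $\overline f$ such that
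\begin{align}\label{formula}
\overline f\circ(\id+\Gamma_g)=f+Dg\cdot\Gamma_f\ \ \mbox{near the origin}\, ,
\end{align}
and the near-identity map $\Phi=\id+\gamma_g$ conjugates $\gamma_f$ to $\gamma_{\overline f}$.
\end{proposition}
\begin{proof}
Both $\id+\gamma_g$ and $\id+\Gamma_g$ are near-identity. So (\ref{formula}) defines $\overline f$ near the origin, and a cutoff function extends it to all of $V^\Sigma\times\R^p$. By (\ref{rule1}), (\ref{formula}) and (\ref{rule2}), in this order,
$$D\Phi\cdot\gamma_f=\gamma_{f+Dg\cdot\Gamma_f}=\gamma_{\overline f\circ(\id+\Gamma_g)}=\gamma_{\overline f}\circ\Phi$$
near the origin.
\end{proof}

\begin{example}
In Example \ref{running}, take $V=\R$ and $g=X_a^2$. The new coordinates are $y=(x_1+x_1^2,\,x_2+x_1^2,\,x_3+x_2^2)$, and (\ref{formula}) reads
$$\overline f(X_a+X_b^2,X_b+X_b^2)=f(X_a,X_b)+2X_af(X_b,X_b)\, .$$
Indeed, $\dot y_3=f(x_2,x_1)+2x_2f(x_1,x_1)=\overline f(y_2,y_1)$, and likewise $\dot y_1=\dot y_2=\overline f(y_1,y_1)$.
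\end{example}

\section{Normal forms}\label{normalsection}
For $k\geq-1$ and $l\geq0$, let $P^{k,l}$ be the space of polynomials $V^\Sigma\times\R^p\to V$ that are homogeneous of degree $k+1$ in $X$ and of degree $l$ in $\lambda$. We write $f_{k,l}\in P^{k,l}$ for the terms of the Taylor series of $f$ at the origin. Since $f_{0,0}$ and $\Gamma_{f_{0,0}}$ are linear, the homological operator
$${\rm ad}^\Sigma_{f_{0,0}}(g):=[f_{0,0},g]_\Sigma=f_{0,0}\circ\Gamma_g-Dg\cdot\Gamma_{f_{0,0}}$$
maps each $P^{k,l}$ into itself.

\begin{theorem}[Normal form theorem]\label{normalform}
Let $f\in C^\infty(V^\Sigma\times\R^p,V)$ with $f(0;0)=0$. Let $K$ be a finite set of pairs $(k,l)$ that contains neither $(-1,0)$ nor $(0,0)$, and for $(k,l)\in K$ choose any subspace $N^{k,l}$ with
$$N^{k,l}\oplus{\rm ad}^\Sigma_{f_{0,0}}(P^{k,l})=P^{k,l}\, .$$
Then there is a near-identity map $\Phi$, polynomial in $(x;\lambda)$, that conjugates $\gamma_f$ to a network vector field $\gamma_{\overline f}$, where $\overline f$ is smooth and
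$$\overline f(0;0)=0\, ,\ \ \overline f_{0,0}=f_{0,0}\ \ \mbox{and}\ \ \overline f_{k,l}\in N^{k,l}\ \mbox{for all}\ (k,l)\in K\, .$$
\end{theorem}
\begin{proof}
Give $X$ weight $1$ and $\lambda$ weight $2$, so that $P^{k,l}$ has weight $k+1+2l$. Let $\Ord_w$ denote any smooth function whose Taylor series has only terms of weight at least $w$. Then $f=f_{0,0}+\Ord_2$, and every pair in $K$ has weight at least $2$.

Let $(k,l)\in K$ have weight $w$ and let $g\in P^{k,l}$. Then $\Gamma_g=\Ord_w$ and $Dg=\Ord_{w-1}$, and Proposition \ref{change} applies. By Taylor's formula the two sides of (\ref{formula}) are
\begin{align*}
\overline f\circ(\id+\Gamma_g)&=\overline f+D\overline f\cdot\Gamma_g+\Ord_{2w}=\overline f+\overline f_{0,0}\circ\Gamma_g+\Ord_{w+1}\, ,\\
f+Dg\cdot\Gamma_f&=f+Dg\cdot\Gamma_{f_{0,0}}+\Ord_{w+1}\, .
\end{align*}
The terms of weights $0$ and $1$ show that $\overline f(0;0)=0$ and $\overline f_{0,0}=f_{0,0}$. Hence
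$$\overline f=f-{\rm ad}^\Sigma_{f_{0,0}}(g)+\Ord_{w+1}\, .$$
Choose $g$ so that $f_{k,l}-{\rm ad}^\Sigma_{f_{0,0}}(g)\in N^{k,l}$. The substitution $\id+\gamma_g$ then normalizes the $(k,l)$-term and changes no other term of weight at most $w$. Do this for the pairs in $K$ one after the other, in order of nondecreasing weight, and let $\Phi$ be the composition of these finitely many polynomial substitutions.
\end{proof}
For $p=0$ and $K=\{(1,0),\ldots,(r,0)\}$ we obtain Theorem 6.1 of \cite{CCN}. Their Theorem 6.2 is the case in which $K$ consists of the pairs with $k\leq r_1$ and $l\leq r_2$, apart from the constant term $(-1,0)$ and the linear part $(0,0)$, which is kept fixed there too. The transformation in those theorems is analytic, and ours is even polynomial.

\begin{remark}
Proposition \ref{change} also covers the flows used in \cite{CCN}. Let $g$ be as in the proposition. Lemma \ref{key} gives $\pi_i\circ e^{t\gamma_g}=e^{t\Gamma_g}\circ\pi_i$ near the origin for $0\leq t\leq1$, and therefore
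$$e^{\gamma_g}=\id+\gamma_G\ \ \mbox{with}\ \ G=\int_0^1g\circ e^{t\Gamma_g}\,dt\, .$$
Both $G$ and $DG$ vanish at the origin. So $e^{\gamma_g}$ conjugates $\gamma_f$ to a network vector field, whether or not the Lie series converges.
\end{remark}

\section{Colored networks}\label{colorsection}
Section 12 of \cite{CCN} states, without proof, that these results extend to networks with several colors of cells. The proofs above give this extension once the notation is adapted.

Let $\Sigma$ be a finite semigroupoid. That is, every $s\in\Sigma$ has a source color and a target color, and there is an associative product $ts$, defined when the target of $s$ is the source of $t$, with the source of $s$ and the target of $t$. Write $\Sigma_c$ for the set of elements with source $c$. In a $\Sigma$-network each cell $i$ now has a color $c(i)$ and a state in a vector space $V_{c(i)}$. The cell $si$ is defined for $s\in\Sigma_{c(i)}$, its color is the target of $s$, and $t(si)=(ts)i$.

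Each $\Sigma_c$ is a $\Sigma$-network under left multiplication, if we color its elements by their targets. Call its phase space $W_c$. A response function is a tuple $f$ of smooth maps $f^c:W_c\to V_c$, and
$$\pi_ix:=(x_{si})_{s\in\Sigma_{c(i)}}\in W_{c(i)}\, ,\qquad\gamma_f(x)_i:=f^{c(i)}(\pi_ix)\, .$$
Let $\Gamma^c_f$ be the network vector field of $\Sigma_c$. Then $\pi_i\circ\gamma_g=\Gamma^{c(i)}_g\circ\pi_i$, because both sides have $s$-component $g^d\big((x_{tsi})_{t\in\Sigma_d}\big)$, where $d$ is the target of $s$. Hence (\ref{rule1}) and (\ref{rule2}) hold when their subscripts are read color by color, and the bracket and formula (\ref{formula}) become
$$[f,g]^c_\Sigma=Df^c\cdot\Gamma^c_g-Dg^c\cdot\Gamma^c_f\, ,\qquad\overline f^{\,c}\circ(\id+\Gamma^c_g)=f^c+Dg^c\cdot\Gamma^c_f\, .$$
For the Jacobi identity, take the disjoint union of the networks $\Sigma_c$ and add one cell $e_c$ of each color $c$, with $se_c:=s$. The $e_c$-component of $\gamma_f$ is $f^c$, so $f\mapsto\gamma_f$ is again injective. Finally, let $P^{k,l}$ consist of tuples of homogeneous polynomials. With these conventions Theorem \ref{bracket}, Proposition \ref{change} and Theorem \ref{normalform} hold with the same proofs.

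\end{document}
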